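\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\loc}{\mathrm{loc}}
\allowdisplaybreaks

\begin{document}

\title[Double phase quasiconvex functionals without coercivity]{Double phase quasiconvex functionals without coercivity: the sharp gap bound and the singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{49N60, 35J50, 35B65, 46E30}

\begin{abstract}
We consider degenerate quasiconvex functionals $\int_\Omega f(x,Dv)\,dx$ on vector-valued maps, where $f$ has the growth of $H(x,t)=t^p+a(x)t^q$ with $a\in C^{0,\alpha}$ and may change sign. We prove that partial H\"older regularity of the gradient of minimizers holds throughout this class if and only if $q/p\le1+\alpha/n$. In this range the singular set has Hausdorff dimension less than $n$, provided that the second derivatives of $f$ have natural growth. Outside it, the singular set can fill all but an arbitrarily small part of the domain. For pointwise coercive integrands, we obtain the dimension estimate in a larger range, which includes exponents with a Lavrentiev gap.
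\end{abstract}

\maketitle

\section{Introduction}

This paper concerns minimizers of the functional
\[
\F(v;\Omega)=\int_\Omega f(x,Dv)\,dx,
\]
where $\Omega\subset\R^n$, $n\ge2$, is bounded and open, and $v:\Omega\to\R^N$. The integrand is quasiconvex, may degenerate at the origin, and has double phase growth. It is allowed to take negative values.

Partial regularity under quasiconvexity goes back to Evans \cite{E86}. Acerbi and Fusco \cite{AF87} removed the growth condition on the second derivatives, Duzaar and Mingione \cite{DM04} treated degenerate integrands, and Orlicz growth was studied in \cite{DLSV12,CO20}. For autonomous integrands of standard growth, strong quasiconvexity already implies coercivity in the mean \cite{CK17}, so a pointwise lower bound is an additional restriction. For instance, it can be destroyed by adding a null Lagrangian. Signed autonomous integrands of $(p,q)$-growth are considered in \cite{GK24}. Kristensen and Mingione \cite{KM07} showed that the singular set of a Lipschitz minimizer has dimension less than $n$. De Filippis, Kristensen, Mingione and Strong \cite{DKMS26} recently removed the Lipschitz assumption for nondegenerate integrands of standard $p$-growth with $p\ge2$.

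The double phase function $H(x,t)=t^p+a(x)t^q$ originates in the work of Zhikov \cite{Z86}. When $a\in C^{0,\alpha}$ and $q/p\le1+\alpha/n$, minimizers of $\int H(x,|Dv|)\,dx$ have H\"older continuous gradients \cite{CM15,BCM18}. For larger gaps they can be singular on fractal null sets \cite{ELM04,FMM04}. Degenerate systems were treated in \cite{OSS25}. The closest work to ours is that of Jeong and Ok \cite{JO26}. They proved that minimizers of quasiconvex double phase functionals are $C^{1,\beta}$ outside a closed null set, assuming $q/p\le1+\alpha/n$, pointwise coercivity, and global bounds on the second derivatives of $f$.

We improve that theorem in three respects. First, pointwise coercivity and the global bounds on the second derivatives can be dropped. Second, under the hypotheses of \cite{JO26}, and under much weaker ones, the singular set has dimension less than $n$. Third, once coercivity is dropped, the bound $q/p\le1+\alpha/n$ is exactly the threshold for partial regularity. The main points of the proofs are as follows.

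\begin{itemize}[leftmargin=2em]
\item Without coercivity the usual first Caccioppoli inequality is unavailable, and freezing $a$ produces an error as large as the energy. We first prove higher integrability on balls where $a$ is almost constant. A Whitney covering of $\{a>0\}$ then shows that the error is small on all small balls. The distinction between the two kinds of balls comes from \cite{CM15}.
\item Both the nondegenerate and the degenerate regime are handled by one compactness argument, in the spirit of \cite{EG87,DM04}, for an excess measured in $L^1$.
\item The dimension estimate uses the mechanism of \cite{KM07,DKMS26}, which combines a Caccioppoli inequality with Dorronsoro's theorem and fills the hole in the scale variable. We apply it in $L^s$ with $s<p$, so that neither nondegeneracy nor higher integrability is needed in this step.
\item Above the threshold, we construct an integrand for which it is favourable to create a large gradient in each of infinitely many tiny balls. A Korn inequality keeps the functional coercive in the mean.
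\end{itemize}

\subsection{Main results}
Let $1<p\le q$, $\alpha\in(0,1]$, $\beta_0\in(0,1)$, $0<\nu\le1\le L$, and
\begin{equation}\label{H}
H(x,t)=t^p+a(x)t^q,\qquad 0\le a\le L,\qquad |a(x)-a(y)|\le L|x-y|^\alpha .
\end{equation}
Primes denote derivatives in $t$, and $\partial$ denotes derivatives in $P\in\R^{N\times n}$. We assume the following for all $x,y\in\Omega$ and $P\in\R^{N\times n}$.
\begin{enumerate}[label=(F\arabic*),ref=F\arabic*]
\item\label{F1} \textbf{Growth:} $f(x,\cdot)\in C^1(\R^{N\times n})\cap C^2(\R^{N\times n}\setminus\{0\})$ and $|f(x,P)|\le LH(x,|P|)$.
\item\label{F2} \textbf{Quasiconvexity:} for every ball $B$ and $\zeta\in C_c^\infty(B,\R^N)$,
\[
\int_B f(y,P+D\zeta)-f(y,P)\,dx\ge\nu\int_BH''(y,|P|+|D\zeta|)|D\zeta|^2\,dx .
\]
\item\label{F3} \textbf{Continuity in $x$:}
\[
|f(x,P)-f(y,P)|\le L|x-y|^{\beta_0}\big(H(x,|P|)+H(y,|P|)\big)+L|a(x)-a(y)||P|^q .
\]
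\item\label{F4} \textbf{Second derivatives on bounded sets:} for every $M$ there are a constant $L_M$ and a modulus of continuity $\omega_M$ such that, if $0<|P|\le M$ and $|Z|\le|P|/2$, then
\[
|\partial^2f(x,P)|\le L_M|P|^{p-2},\quad |\partial^2f(x,P+Z)-\partial^2f(x,P)|\le\omega_M\Big(\frac{|Z|}{|P|}\Big)|P|^{p-2}.
\]
\item\label{F5} \textbf{Behaviour at the origin:} $f(x,P)/H(x,|P|)\to1$ as $P\to0$, uniformly in $x$.
\end{enumerate}
For the dimension estimate only, we add:
\begin{enumerate}[label=(F\arabic*),ref=F\arabic*,start=6]
\item\label{F6} \textbf{Natural growth of second derivatives:} $|\partial^2f(x,P)|\le LH''(x,|P|)$ for $P\ne0$.
\end{enumerate}
After subtracting $f(x,0)$, the conditions (C1)--(C7) of \cite{JO26} imply \eqref{F1}--\eqref{F6}. They also include the coercivity condition (C2), namely $f(x,P)\ge\nu H(x,|P|)$. We work under either of the following alternatives:
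\begin{enumerate}[label=(\Alph*),ref=\Alph*]
\item\label{A} $q/p\le1+\alpha/n$;
\item\label{B} $f(x,P)\ge\nu H(x,|P|)-L$ for all $x,P$, and $(n-1-p)q\le(n-1+\alpha)p$.
\end{enumerate}

A map $u\in W^{1,1}_\loc(\Omega,\R^N)$ is a \emph{local minimizer} if $H(\cdot,|Du|)\in L^1_\loc(\Omega)$ and $\F(u;B)\le\F(u+\zeta;B)$ for every ball $B\Subset\Omega$ and every $\zeta\in W^{1,1}(B,\R^N)$ with compact support and $H(\cdot,|D\zeta|)\in L^1(B)$. By the \emph{data} we mean $n,N,p,q,\alpha,\beta_0,\nu,L$.

\begin{thm}\label{thm1}
Assume \eqref{H}, \eqref{F1}--\eqref{F5}, and \eqref{A} or \eqref{B}. There are $\beta,\kappa\in(0,1)$, depending only on the data, such that every local minimizer $u$ satisfies $Du\in C^{0,\beta}_\loc(\Omega_0)$ on an open set $\Omega_0$ with $|\Omega\setminus\Omega_0|=0$. The set $\Omega_0$ contains every $x_0\in\Omega$ for which there are radii $r_k\to0$ with
\begin{equation}\label{crit}
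\begin{gathered}
\sup_k|(Du)_{x_0,r_k}|<\infty,\qquad \fint_{B_{r_k}(x_0)}|Du-(Du)_{x_0,r_k}|\,dx\to0,\\
r_k^\kappa\fint_{B_{r_k}(x_0)}H(x,|Du|)\,dx\to0 .
\end{gathered}
\end{equation}
In case \eqref{A} the last condition can be omitted.
\end{thm}

\begin{thm}\label{thm2}
Assume in addition \eqref{F6}. There are $\varepsilon,\theta\in(0,1)$ and $s>1$, depending only on the data, such that
\[
Du\in W^{\theta,s}_\loc(\Omega,\R^{N\times n})\qquad\text{and}\qquad\dim_{\mathcal H}(\Omega\setminus\Omega_0)\le n-\varepsilon .
\]
\end{thm}

The bound in \eqref{A} cannot be improved for any choice of $n,p,\alpha$ and $N\ge2$.

\begin{thm}\label{thm3}
Let $n,N\ge2$, $p>1$, $\alpha\in(0,1]$ and $q/p>1+\alpha/n$. Let $\Omega$ be the unit ball and $\epsilon>0$. There are $a$ satisfying \eqref{H}, $f$ satisfying \eqref{F1}--\eqref{F6}, and a compact set $K\subset\Omega$ with $|\Omega\setminus K|<\epsilon$ such that the following hold.
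\begin{enumerate}[label=\rm(\roman*)]
\item For some constant $C$ and all $v\in W^{1,1}(\Omega,\R^N)$ with $H(\cdot,|Dv|)\in L^1(\Omega)$,
\[
\F(v;\Omega)\ge\frac12\int_\Omega H(x,|Dv|)\,dx-C .
\]
Moreover, $\F$ attains its minimum in every nonempty Dirichlet class of such maps.
\item No local minimizer has an essentially bounded gradient in any neighbourhood of any point of $K$.
\end{enumerate}
The integrand satisfies all of {\rm(C1)--(C7)} in \cite{JO26} except {\rm(C2)}.
\end{thm}

\begin{rem}
At a point outside the exceptional sets $\Sigma_1$ and $\Sigma_2$ of \cite{JO26}, the first two conditions in \eqref{crit} hold by Jensen's inequality. Thus Theorem~\ref{thm1} contains the main theorem of that paper. The integrand in Theorem~\ref{thm3} changes sign, so that theorem concerns \eqref{A} only. We make no claim of optimality for the range in \eqref{B} or for the exponents $\beta,\theta,\varepsilon$.
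\end{rem}

\section{Preliminaries}

\subsection{Basic notation}
For $B=B_r(x_0)$ we write $\lambda B=B_{\lambda r}(x_0)$, and $(h)_{x_0,r}$ is the mean of $h$ over $B$. We often omit $dx$. In Sections 2--6, $u$ is a local minimizer and
\[
e:=H(\cdot,|Du|).
\]
Constants $c,C>0$, and those implicit in $\sim$, depend only on the data. Constants $C_M$ may also depend on $M$ and $L_{2M}$. Under \eqref{F6} they are independent of $M$, and $M=\infty$ is allowed.

\subsection{N-functions and the frozen integrand}
Fix a ball $B=B_r(x_0)\Subset\Omega$ with $r\le1$, and a matrix $Q$ with $|Q|\le M$. Let $y$ be a minimum point of $a$ on $\overline B$, and set
\[
\varphi(t)=H(y,t),\qquad b(x)=a(x)-a(y)\in[0,2Lr^\alpha],\qquad \psi(t)=\int_0^t\frac{\varphi'(|Q|+\tau)}{|Q|+\tau}\,\tau\,d\tau .
\]
Thus $\psi$ is the shifted N-function of \cite{DE08}. With $p_1=\min\{p,2\}$ and $p_2=\max\{q,2\}$, one has $p_1-1\le t\psi''(t)/\psi'(t)\le p_2-1$. Hence $\psi$ and $t\mapsto\psi(t^{1/p_1})$ are convex, and
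\begin{equation}\label{psi}
\begin{gathered}
\min\{\lambda^{p_1},\lambda^{p_2}\}\psi(t)\le\psi(\lambda t)\le\max\{\lambda^{p_1},\lambda^{p_2}\}\psi(t),\\
\psi(t)\sim t\psi'(t)\sim\varphi''(|Q|+t)t^2,\qquad\varphi(|Q|+t)\sim\psi(t)+\varphi(|Q|).
\end{gathered}
\end{equation}
In particular $\psi(t)\sim\varphi(t)$ for $t\ge|Q|$. We also define
\begin{gather*}
g(x,Z)=f(x,Q+Z)-f(y,Q)-\langle\partial f(y,Q),Z\rangle,\\
\Psi(x,t)=\psi(t)+b(x)t^q,\qquad\rho_Q=r^{\beta_0}\varphi(|Q|)+r^\alpha|Q|^q .
\end{gather*}

A quasiconvex function is convex in each entry, so \eqref{F1} gives
\begin{equation}\label{lip}
|\partial f(x,P)|\le CH'(x,|P|).
\end{equation}
Using \eqref{lip} when $|Z|>|Q|/2$, and \eqref{F4} or \eqref{F6} when $|Z|\le|Q|/2$, we obtain
\begin{equation}\label{dg}
|\partial g(y,Z)|\le C_M\psi'(|Z|).
\end{equation}
By \eqref{F2} and density,
\begin{equation}\label{qc}
\int_Bg(y,D\zeta)\ge c\int_B\psi(|D\zeta|)\qquad\text{if }\zeta\in W^{1,1}_0(B,\R^N),\ \varphi(|D\zeta|)\in L^1(B).
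\end{equation}
Finally, \eqref{F3}, \eqref{psi} and \eqref{dg} show that, for $x\in B$,
\begin{equation}\label{gx}
\begin{aligned}
|g(x,Z)-g(y,Z)|&\le C\big(r^{\beta_0}\psi(|Z|)+b(x)|Z|^q+\rho_Q\big),\\
|g(x,Z)|&\le C_M\Psi(x,|Z|)+C\rho_Q .
\end{aligned}
\end{equation}
If $Q=0$, then $\Psi=H$, $\rho_Q=0$, and all constants depend only on the data.

\subsection{Auxiliary results}
The first lemma is Gehring's lemma in the form of Giaquinta and Modica; see \cite[Chapter V]{Gia83}.

\begin{lem}\label{gehring}
For $A\ge1$ there are $\vartheta,\sigma\in(0,1)$ and $C_A$, depending only on $n,p,A$, with the following property. If $U$ is a ball, $0\le h\in L^1(U)$, and
\[
\fint_{B/2}h\le A\Big(\fint_{2B}h^{1/p}\Big)^p+\vartheta\fint_{2B}h\qquad\text{whenever }2B\subset U,
\]
then $\big(\fint_{U/2}h^{1+\sigma}\big)^{1/(1+\sigma)}\le C_A\fint_Uh$.
\end{lem}

Next we recall the Lipschitz truncation \cite{AF84,DSV12}. Here $\mathcal M$ is the maximal operator, and $\zeta$ is extended by zero.

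\begin{lem}\label{trunc}
For $\zeta\in W^{1,1}_0(B,\R^N)$ and $\lambda>0$ there is $\zeta_\lambda\in W_0^{1,\infty}(B,\R^N)$ such that $|D\zeta_\lambda|\le C\lambda$ and $D\zeta_\lambda=D\zeta$ a.e.\ outside $U_\lambda:=B\cap\{\mathcal M|D\zeta|>\lambda\}$.
\end{lem}

For a map $w$, let $\mathcal D_w(x,r)=\inf_\ell\fint_{B_r(x)}|w-\ell|/r$, the infimum being over affine maps.

\begin{lem}\label{dor}
If $1<s\le2$ and $w\in W^{1,s}(\R^n,\R^N)$, then
\[
\int_0^\infty\|\mathcal D_w(\cdot,t)\|_{L^s}^2\,\frac{dt}t\le C(n,N,s)\|Dw\|_{L^s}^2 .
\]
\end{lem}
This follows by Minkowski's inequality from Dorronsoro's estimate \cite{Dor85}, which in homogeneous form reads $\|(\int_0^\infty\mathcal D_w(\cdot,t)^2\,dt/t)^{1/2}\|_{L^s}\le C\|Dw\|_{L^s}$.

Weak solutions of the $p$-Laplace system belong to $C^{1,\beta_*}_\loc$ for some $\beta_*=\beta_*(n,N,p)\in(0,1)$; see \cite{U77,DSV09}.

We also use the following covering. Let $\varrho$ be a bounded positive function on a subset $U$ of $\R^n$ or of a sphere. Suppose that $\varrho(x)\le C\varrho(x')$ whenever $B_{2\varrho(x)}(x)$ meets $B_{2\varrho(x')}(x')$. Apply Vitali's lemma to the balls $B_{\varrho(x)/5}(x)$ and compare volumes. This gives countably many balls $B_i=B_{\varrho(x_i)}(x_i)$ that cover $U$ and whose doubles have bounded overlap. We call them a \emph{Whitney covering} for $\varrho$.

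\section{Caccioppoli and self-improving estimates}

\subsection{A Caccioppoli inequality}
We keep the notation of Section 2.2. Let $\ell$ be affine with $D\ell=Q$, and put $w=u-\ell-(u-\ell)_{x_0,r}$. Balls without a specified centre are centred at $x_0$.

\begin{lem}\label{cacc}
Let $X\ge0$, and let $c_0>0$ depend only on the data. Suppose that, whenever $r/2\le s<s+d<r$, there is a Lipschitz function $\eta$ with $\chi_{B_s}\le\eta\le\chi_{B_{s+d}}$ and $|D\eta|\le2/d$ such that
\begin{gather}
\fint_Bb|w|^q|D\eta|^q\le(r/d)^{2q}X,\label{h1}\\
c_0\fint_B\Psi(x,|D(\eta w)|)\le\fint_Bg(x,D(\eta w))+(r/d)^{2q}X.\label{h2}
\end{gather}
Then
\[
\fint_{B/2}\Psi(x,|Du-Q|)\le C_M\,\psi\Big(\fint_B\frac{|u-\ell|}r\Big)+C_M(X+\rho_Q).
\]
\end{lem}

\begin{proof}
Let $r/2\le s<t\le r$, $d=(t-s)/2$ and $\zeta=\eta w$. By \eqref{h1} and Poincar\'e's inequality, $\zeta$ has finite energy. Since $\int_BD\zeta=0$, minimality gives $\int_Bg(x,Dw)\le\int_Bg(x,Dw-D\zeta)$. Therefore
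\[
\int_Bg(x,D\zeta)\le\int_B\big[g(x,D\zeta)-g(x,Dw)+g(x,Dw-D\zeta)\big].
\]
The bracket equals $g(x,0)$ in $B_s$ and outside $B_{s+d}$. Put $I(s)=\int_{B_s}\Psi(x,|Dw|)$. By \eqref{gx}, \eqref{h1} and \eqref{h2},
\[
I(s)\le C_1\big(I(t)-I(s)\big)+C_1\int_{B_{s+d}}\psi\Big(\frac{|w|}d\Big)+C_M\Big(\frac rd\Big)^{2q}|B|(X+\rho_Q),
\]
where $C_1$ is a constant of type $C_M$.

Let $w_h$ be the mollification of $w$ at scale $h=\delta d$, with $0<\delta<1$. Jensen's inequality gives
\[
\int_{B_{s+d}}\psi\Big(\frac{|w-w_h|}d\Big)\le\int_{B_t}\psi(\delta|Dw|)\le\delta I(t),
\]
and $|w_h|\le C(r/h)^n\fint_B|w|$ in $B_{s+d}$. Choose $\delta$ so that $2^{p_2}C_1\delta\le1/2$. Then
\[
(C_1+1)I(s)\le\Big(C_1+\frac12\Big)I(t)+C_M\Big(\frac r{t-s}\Big)^{(n+1)p_2}|B|\Big[\psi\Big(\fint_B\frac{|w|}r\Big)+X+\rho_Q\Big].
\]
The standard iteration lemma \cite[Chapter V, Lemma 3.1]{Gia83} and the inequality $\fint_B|w|\le2\fint_B|u-\ell|$ finish the proof.
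\end{proof}

\subsection{Self-improving estimates without coercivity}
In this subsection we assume \eqref{A}. For a ball $B$ of radius $r$, set
\[
\mathcal R(B)=\fint_B\big(a-\inf_Ba\big)|Du|^q,\qquad\Xi(B)=r^\alpha\Big(\fint_Be\Big)^{\frac{q-p}p}.
\]

\begin{lem}\label{caseA}
If $r$ is small in terms of the data, the hypotheses of Lemma~\ref{cacc} hold with
\[
X=C\Big[\mathcal R(B)+r^\alpha\Big(\fint_B|Du|^p\Big)^{q/p}+\rho_Q\Big].
\]
\end{lem}

\begin{proof}
Take any admissible cut-off function $\eta$. Since $q\le p(1+1/n)$, the Sobolev--Poincar\'e inequality gives $\fint_B|w/r|^q\le C(\fint_B|Dw|^p)^{q/p}$. This proves \eqref{h1}. It also gives $\fint_Bb|D\zeta|^q\le(r/d)^qX$ for $\zeta=\eta w$. By \eqref{qc} and \eqref{gx},
\[
\fint_Bg(x,D\zeta)\ge(c-Cr^{\beta_0})\fint_B\psi(|D\zeta|)-C\fint_Bb|D\zeta|^q-C\rho_Q .
\]
Thus \eqref{h2} holds for small $r$, after enlarging the constant in $X$.
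\end{proof}

\begin{lem}\label{higher}
There is $\sigma\in(0,1)$, depending only on the data, with the following property. For every $\Omega'\Subset\Omega$ there is $r_0>0$, depending also on $u$, such that
\begin{gather}
\Big(\fint_Be^{1+\sigma}\Big)^{\frac1{1+\sigma}}\le C\fint_{2B}e,\label{RH}\\
\mathcal R(B)\le C\,\Xi(2B)^\sigma\fint_{2B}e\label{Rsmall}
\end{gather}
for all balls $B$ of radius $r\le r_0$ with $2B\subset\Omega'$.
\end{lem}

\begin{proof}
We have $\Xi(B)=Cr^{\alpha-n(q-p)/p}(\int_Be)^{(q-p)/p}$. By \eqref{A} and the absolute continuity of the integral,
\[
\overline\Xi(r):=\sup\{\Xi(B'):B'\subset\Omega'\text{ has radius at most }r\}\to0\qquad\text{as }r\to0 .
\]
Apply Lemmas~\ref{cacc} and \ref{caseA} with $Q=0$ and $\ell=(u)_{x_0,r}$. By Poincar\'e's inequality and the bound $\varphi(\fint_B|Du|)\le2(\fint_Be^{1/p})^p$, we obtain
\[
\fint_{B/2}e\le C_0\Big(\fint_Be^{1/p}\Big)^p+C_0\,\Xi(B)\fint_Be+C_0\mathcal R(B)
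\]
with $C_0\ge1$ depending only on the data. Let $\vartheta,\sigma$ be given by Lemma~\ref{gehring} for $A=2^{np}C_0$. It follows that \eqref{RH} holds for a small ball $B$ as soon as
\begin{equation}\label{goal}
\mathcal R(B')\le\frac{\vartheta}{2C_0}\fint_{2B'}e\qquad\text{for all balls $B'$ with }2B'\subset2B .
\end{equation}

We record a consequence of \eqref{RH}. If $0\le h\le\min\{a,\Lambda r^\alpha\}$ on $B$, then
\[
h|Du|^q\le(\Lambda r^\alpha|Du|^q)^\sigma e^{1-\sigma}\le(\Lambda r^\alpha)^\sigma e^{1+\sigma(q-p)/p}.
\]
Since $(q-p)/p\le1$, on any ball where \eqref{RH} holds we get
\begin{equation}\label{interp}
\fint_Bh|Du|^q\le C\big(\Lambda\,\Xi(2B)\big)^\sigma\fint_{2B}e .
\end{equation}

\emph{Step 1.} Let $K=2^{n+2}LC_0/\vartheta$. Call a ball $B$ of radius $r$ \emph{thick} if $\inf_Ba\ge Kr^\alpha$. On a thick ball $\mathcal R(B)\le(2L/K)\fint_Be$, which implies the inequality in \eqref{goal}. Balls contained in thick balls are thick. Hence \eqref{RH} holds whenever $2B\subset\Omega'$ is small and thick.

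\emph{Step 2.} Let $B$ be small and not thick, with $2B\subset\Omega'$. Then $a\le(K+2L)r^\alpha$ on $B$. Put $K'=100(K+2L)$, and for $x\in B\cap\{a>0\}$ let
\[
\varrho(x)=(a(x)/K')^{1/\alpha}\le r/100 .
\]
On $B_{2\varrho(x)}(x)$ we have $|a-a(x)|\le a(x)/100$. So this ball is thick, and there is a Whitney covering $\{B_i\}$ for $\varrho$. On each $B_i$ we may use Step 1 and \eqref{interp} with $h=a$ and $\Lambda=2K'$. Since $2B_i\subset2B$, summation gives
\[
|B|\,\mathcal R(B)\le\sum_i\int_{B_i}a|Du|^q\le C\,\overline\Xi(r)^\sigma\sum_i\int_{2B_i}e\le C\,\overline\Xi(r)^\sigma\int_{2B}e .
\]
Thus the inequality in \eqref{goal} holds for all small balls, thick or not. This proves \eqref{RH}. Finally, \eqref{Rsmall} is \eqref{interp} with $h=a-\inf_Ba$.
\end{proof}

\subsection{The coercive case}
From now on, $\sigma$ is given by Lemma~\ref{higher} in case \eqref{A}, and $\sigma=1$ in case \eqref{B}. We fix
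\begin{equation}\label{param}
\mu=\min\Big\{\beta_0,\frac{\alpha\sigma}2\Big\},\qquad\kappa=\frac\mu{8q^2},\qquad\gamma=\frac\mu{4qp_2}.
\end{equation}
In case \eqref{B} we verify the hypotheses of Lemma~\ref{cacc} without higher integrability. The choice of the truncation level follows \cite{AF87,DSV12}. The use of good radii and of Sobolev's inequality on spheres follows \cite{BS21,HS21}.

\begin{lem}\label{caseB}
Assume \eqref{B}. Suppose that $r$ is small in terms of the data, $|Q|\le r^{-\kappa}$, and $\fint_{2B}e\le r^{-\kappa p}$. Then the hypotheses of Lemma~\ref{cacc} hold with $X=Cr^{3\mu/4}$.
\end{lem}

\begin{proof}
\emph{Step 1: proof of \eqref{h2}.} Let $\zeta\in W_0^{1,1}(B,\R^N)$ have finite energy, and let $\zeta_\lambda$ and $U_\lambda$ be as in Lemma~\ref{trunc}. By \eqref{psi} and the maximal theorem in Orlicz spaces,
\[
\int_0^\infty\psi(\lambda)|U_\lambda|\,\frac{d\lambda}\lambda\le\int_B\psi(\mathcal M|D\zeta|)\le C\int_B\psi(|D\zeta|).
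\]
Hence there is $\lambda\in[r^{-\kappa},r^{-2\kappa}]$ with
\begin{equation}\label{level}
\psi(\lambda)|U_\lambda|\le\frac C{|\log r|}\int_B\psi(|D\zeta|).
\end{equation}
For this $\lambda$ we have $r^{\beta_0}\varphi(\lambda)+r^\alpha\lambda^q\le Cr^{3\mu/4}$, and $H(x,\lambda)\sim\psi(\lambda)$ on $B$. So \eqref{qc} and \eqref{gx} give
\[
\int_Bg(x,D\zeta_\lambda)\ge c\int_{B\setminus U_\lambda}\Psi(x,|D\zeta|)-Cr^{3\mu/4}|B| .
\]
Since $\lambda\ge\max\{1,|Q|\}$, we also obtain from \eqref{F1}, \eqref{lip}, coercivity and Young's inequality that
\[
|g(x,D\zeta_\lambda)|\le C\psi(\lambda),\qquad g(x,Z)\ge c\Psi(x,|Z|)-C\psi(\lambda)\quad\text{for all }Z .
\]
Therefore
\begin{align*}
\int_Bg(x,D\zeta)&=\int_Bg(x,D\zeta_\lambda)+\int_{U_\lambda}\big[g(x,D\zeta)-g(x,D\zeta_\lambda)\big]\\
&\ge c\int_B\Psi(x,|D\zeta|)-C\psi(\lambda)|U_\lambda|-Cr^{3\mu/4}|B| .
\end{align*}
For small $r$, the middle term is absorbed by means of \eqref{level}. Thus \eqref{h2} holds for every $\eta$ satisfying \eqref{h1}.

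\emph{Step 2: an inequality on spheres.} Let $S\subset\R^n$ be a sphere with radius in $[1/2,1]$, and let $0\le h\le1$ with $[h]_{C^{0,\alpha}}\le1$. We claim that, for $0<\delta<1$ and $v\in W^{1,p}(S,\R^N)$,
\begin{equation}\label{sphere}
\int_Sh|v|^q\le C\delta\int_Sh|\nabla v|^q+C\delta^{-1}\|v\|_{W^{1,p}(S)}^q .
\end{equation}
Put $m=n-1$. If $p\ge m$, or if $p<m$ and $q\le p^*:=mp/(m-p)$, this is Sobolev's inequality. Otherwise, take a Whitney covering of $\{h>0\}$ by geodesic balls $B_i$ of radii $\varrho_i=\delta(h(x_i)/4)^{1/\alpha}$. This is possible because $|h-h(x_i)|\le h(x_i)/2$ on $2B_i$. By the inequalities of Poincar\'e and H\"older,
\[
\int_{B_i}h|v|^q\le C\varrho_i^q\int_{B_i}h|\nabla v|^q+C\delta^{-\alpha}\varrho_i^{\alpha+m-mq/p^*}\|v\|_{L^{p^*}(B_i)}^q .
\]
The exponent $\alpha+m-mq/p^*$ is nonnegative by \eqref{B}. Summing over $i$, and using $q>p^*$ and Sobolev's inequality, we obtain \eqref{sphere}.

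\emph{Step 3: proof of \eqref{h1}.} Put $v(z)=w(x_0+rz)/r$ and $\tilde b(z)=b(x_0+rz)$. Our assumptions and Poincar\'e's inequality give
\[
\int_{|z|<1}|v|^p+|Dv|^p+\tilde b|Dv|^q\le Cr^{-\kappa q}.
\]
Hence there is a set $J\subset(s,s+d)$ with $|J|\ge d/2$ such that, for $\varrho\in J$, the integral of the same function over $S=\{|z|=\varrho/r\}$ is at most $C(r/d)r^{-\kappa q}$. For a.e.\ such $\varrho$, \eqref{sphere} with $h=\tilde b/(2Lr^\alpha)$ and $\delta=r^{\alpha/2}$ yields
\[
\int_S\tilde b|v|^q\le Cr^{\alpha/2}\big((r/d)r^{-\kappa q}\big)^{q/p}\le C(r/d)^qr^{3\mu/4}.
\]
The function $\eta(x)=|J\cap(|x-x_0|,\infty)|/|J|$ has $|D\eta|\le2/d$, and $D\eta=0$ a.e.\ where $|x-x_0|\notin J$. So it satisfies \eqref{h1}.
\end{proof}

\subsection{Estimates common to both cases}
Fix $\Omega'\Subset\Omega$. Let $r_0\in(0,1)$ be so small that the preceding lemmas apply. We call $(B,Q)$ \emph{admissible} if
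\[
2B\subset\Omega',\qquad r\le r_0,\qquad|Q|\le r^{-\kappa},\qquad\fint_{2B}e\le r^{-\kappa p}.
\]

\begin{prop}\label{key}
Assume \eqref{A} or \eqref{B}. Let $(B,Q)$ be admissible with $|Q|\le M$, and let $\ell$ be affine with $D\ell=Q$. Then
\begin{gather}
\fint_{B/2}\Psi(x,|Du-Q|)\le\psi\Big(C_M\fint_B\frac{|u-\ell|}r+C_Mr^\gamma\Big),\label{K1}\\
\Big(\fint_{B/2}|Du-Q|^{p_1}\Big)^{1/p_1}\le C_M\fint_B\frac{|u-\ell|}r+C_Mr^\gamma.\label{K2}
\end{gather}
Moreover, for $\zeta\in C_c^\infty(B,\R^N)$ with $|D\zeta|\le1$,
\begin{equation}\label{K3}
\fint_Bf(y,Du+D\zeta)-f(y,Du)\ge-Cr^{\gamma p_2}.
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{cacc} applies with $X+\rho_Q\le Cr^{3\mu/4}$. In case \eqref{A} this follows from Lemma~\ref{caseA} and \eqref{Rsmall}, and in case \eqref{B} from Lemma~\ref{caseB}. Since $\psi(1)\ge c(1+|Q|)^{p-2}\ge cr^\kappa$, we have
\[
r^{3\mu/4}\le Cr^{\gamma p_2}\psi(1)\le C\psi(r^\gamma).
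\]
Now \eqref{K1} follows from the convexity of $\psi$, and \eqref{K2} from that of $t\mapsto\psi(t^{1/p_1})$.

For \eqref{K3}, put $\Delta(z,x)=f(z,Du(x)+D\zeta(x))-f(z,Du(x))$ and $T=r^{-\mu/(2q)}$. Where $|Du|\le T$, \eqref{F3} gives $|\Delta(x,x)-\Delta(y,x)|\le Cr^\mu T^q$. Where $|Du|>T$, \eqref{lip} gives $|\Delta(x,x)|+|\Delta(y,x)|\le Ce(x)/T$. By minimality $\int_B\Delta(x,x)\,dx\ge0$. Hence the left side of \eqref{K3} is at least $-Cr^{\mu/2}-Cr^{-\kappa p}/T$, which suffices by \eqref{param}.
\end{proof}

\section{Nondegenerate and degenerate regimes}

Set $\beta=\frac12\min\{\gamma,\beta_*\}$ and define the excess
\[
E(x,r)=\max\Big\{\fint_{B_r(x)}|Du-(Du)_{x,r}|,\ r^\beta\Big\}.
\]

\begin{lem}\label{decay}
Under the assumptions of Theorem~\ref{thm1}, for every $\Omega'\Subset\Omega$ and $M\ge1$ there is $\varepsilon_0\in(0,1/2)$ with the following property. If $B_r(x)\subset\Omega'$ and
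\begin{equation}\label{start}
|(Du)_{x,r}|\le M,\qquad E(x,r)\le\varepsilon_0,\qquad\fint_{B_r(x)}e\le r^{-\kappa},
\end{equation}
then there is $\tau\in[\varepsilon_0,1/2]$ such that
\begin{equation}\label{step}
E(x,\tau r)\le\tau^\beta E(x,r)\qquad\text{and}\qquad\fint_{B_{\tau r}(x)}e\le(\tau r)^{-\kappa}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that the claim fails with $\varepsilon_0=1/j$ on a ball $B_{r_j}(x_j)$, for every $j\ge3$. Put $Q_j=(Du)_{x_j,r_j}$, $E_j=E(x_j,r_j)$ and
\[
v_j(z)=\frac{u(x_j+r_jz)-(u)_{x_j,r_j}-r_jQ_jz}{r_jE_j},\qquad z\in B_1=B_1(0).
\]
Then $E_j\to0$, $r_j\to0$, $r_j^\gamma/E_j\to0$ and $\fint_{B_1}|Dv_j|\le1$. We pass to subsequences freely, so $v_j\to v$ in $L^1(B_1)$. In this proof $C_M$ stands for $C_{M+1}$.

\emph{Step 1: strong convergence.} Fix an affine map $\ell$ and a ball $B'$ of radius $\varrho$ with $2B'\subset B_1$. Since $p>1$, the pair $(x_j+r_jB',\,Q_j+E_jD\ell)$ is admissible for large $j$. Also $|Q_j+E_jD\ell|\le M+1$ for large $j$. By \eqref{K2},
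\begin{equation}\label{lim}
\limsup_{j\to\infty}\Big(\fint_{B'/2}|Dv_j-D\ell|^{p_1}\Big)^{1/p_1}\le C_M\fint_{B'}\frac{|v-\ell|}\varrho .
\end{equation}
Thus $Dv_j$ is bounded in $L^{p_1}(B_{1/4})$ and $v\in W^{1,p_1}(B_{1/4})$. Let $h$ be the weak limit of $|Dv_j-Dv|$ in $L^{p_1}(B_{1/4})$. Let $z$ be a Lebesgue point of $h$ and $Dv$. Apply \eqref{lim} on a small ball $B'=B_\varrho(z)$, with $D\ell=Dv(z)$ and $\int_{B'}(v-\ell)=0$. By Poincar\'e's inequality,
\[
\fint_{B'/2}h\le C_M\fint_{B'}|Dv-Dv(z)|\to0\qquad\text{as }\varrho\to0 .
\]
So $h=0$, and $Dv_j\to Dv$ in $L^1(B_{1/4})$ and a.e.

\emph{Step 2: the rescaled integrands.} Let $y_j,\psi_j,g_j$ be associated with $(B_{r_j/2}(x_j),Q_j)$ as in Section 2.2, and set
\[
\Phi_j(t)=\frac{\psi_j(E_jt)}{\psi_j(E_j)},\qquad F_j(Z)=\frac{g_j(y_j,E_jZ)}{\psi_j(E_j)} .
\]
By \eqref{K1}, $\int_{B_{1/4}}\Phi_j(|Dv_j|)\le C_M$. Fix $\zeta\in C_c^\infty(B_{1/4},\R^N)$. By \eqref{psi}, $\Phi_j'(t)\le C\Phi_j(t)^{1-1/p_2}$ for $t\ge1$. Together with \eqref{dg}, this shows that $F_j(Dv_j+D\zeta)-F_j(Dv_j)$ is bounded in $L^{p_2/(p_2-1)}(B_{1/4})$. Moreover, \eqref{K3} gives
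\[
\int_{B_{1/4}}F_j(Dv_j+D\zeta)-F_j(Dv_j)\ge-\frac{Cr_j^{\gamma p_2}}{\psi_j(E_j)}\ge-C_Mr_j^{(\gamma-\beta)p_2}\to0 .
\]
Consequently, if $F_j\to F$ locally uniformly, Vitali's convergence theorem yields
\begin{equation}\label{limmin}
\int_{B_{1/4}}F(Dv+D\zeta)-F(Dv)\ge0\qquad\text{for all }\zeta\in C_c^\infty(B_{1/4},\R^N).
\end{equation}

\emph{Step 3: the nondegenerate regime $|Q_j|/E_j\to\infty$.} Here $\psi_j(E_j)$ is comparable to $|Q_j|^{p-2}E_j^2$, with constants depending on $M$. By \eqref{F4}, the bilinear forms $E_j^2\psi_j(E_j)^{-1}\partial^2f(y_j,Q_j)$ are bounded, so they converge to some $\mathcal A$. By Taylor's formula and \eqref{F4}, $F_j(Z)\to\frac12\mathcal A[Z,Z]$ locally uniformly. Also $\Phi_j(t)\ge ct^2$ for $t\le|Q_j|/E_j$. So \eqref{qc} gives $\int\mathcal A[D\zeta,D\zeta]\ge c\int|D\zeta|^2$ for all test maps, and $\mathcal A$ satisfies the strong Legendre--Hadamard condition. By \eqref{limmin}, $\operatorname{div}(\mathcal ADv)=0$ in $B_{1/4}$. Hence $v$ is smooth there.

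\emph{Step 4: the degenerate regime $Q_j/E_j\to Q_\infty$.} Here $\psi_j(E_j)/E_j^p$ has a positive finite limit, and $\Phi_j(t)\ge c't^p$ for $t\ge1$ with $c'>0$ independent of $j$. By Fatou's lemma, $Dv\in L^p(B_{1/4})$. By \eqref{F5}, $E_j^{-p}f(y_j,E_jP)$ converges locally uniformly to a positive multiple of $|P|^p$. By \eqref{lip}, $E_j^{1-p}\partial f(y_j,Q_j)$ is bounded. Hence $F(Z)$ is a positive multiple of $|Q_\infty+Z|^p$ plus an affine function. By \eqref{limmin}, the map $z\mapsto Q_\infty z+v(z)$ solves the $p$-Laplace system.

\emph{Step 5: conclusion.} In both regimes $v\in C^{1,\beta_*}_\loc(B_{1/4})$. Since $\beta<\beta_*$, we can fix $\tau<1/4$ with $\fint_{B_\tau}|Dv-(Dv)_{0,\tau}|<\tau^\beta$. By Step 1, the first inequality in \eqref{step} holds on $B_{r_j}(x_j)$ for large $j$. Finally, \eqref{K1} on $B_{r_j/2}(x_j)$ with $Q=0$ gives $\fint_{B_{r_j/4}(x_j)}e\le C_M$. So the second inequality in \eqref{step} also holds for large $j$. This is a contradiction.
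\end{proof}

\section{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\Omega_0$ be the largest open set on which $Du$ is locally $C^{0,\beta}$, and let $x_0$ satisfy \eqref{crit}. Choose $\Omega'\Subset\Omega$ containing $x_0$, and let $M=2+\sup_k|(Du)_{x_0,r_k}|$. Take $\varepsilon_0$ from Lemma~\ref{decay} and put $\varepsilon_1=(1-2^{-\beta})\varepsilon_0^{n+1}$. Fix $R=r_k$ with $k$ large. By continuity, all $x$ in a neighbourhood of $x_0$ satisfy $B_R(x)\subset\Omega'$ and
\[
|(Du)_{x,R}|<M-1,\qquad E(x,R)<\varepsilon_1,\qquad\fint_{B_R(x)}e<R^{-\kappa}.
\]

For such $x$, we construct radii $\varrho_0=R$ and $\varrho_{i+1}\in[\varepsilon_0\varrho_i,\varrho_i/2]$ such that \eqref{start} holds at $\varrho_i$ and $E(x,\varrho_i)\le(\varrho_i/R)^\beta\varepsilon_1$. Given $\varrho_0,\dots,\varrho_i$, Lemma~\ref{decay} provides $\varrho_{i+1}$ with all these properties except possibly the bound on the mean. That bound follows from
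\[
|(Du)_{x,\varrho_{i+1}}-(Du)_{x,R}|\le\varepsilon_0^{-n}\sum_{l=0}^iE(x,\varrho_l)\le\frac{\varepsilon_0^{-n}\varepsilon_1}{1-2^{-\beta}}\le1 .
\]
Consequently
\[
\fint_{B_\varrho(x)}|Du-(Du)_{x,\varrho}|\le2\varepsilon_0^{-n-1}\varepsilon_1(\varrho/R)^\beta\qquad\text{for all }\varrho\le R .
\]
By Campanato's theorem, $x_0\in\Omega_0$. Every common Lebesgue point of $Du$ and $e$ satisfies \eqref{crit}, so $|\Omega\setminus\Omega_0|=0$.

In case \eqref{A}, the exponent on the right of \eqref{RH} can be lowered \cite[Remark 6.12]{Giu03}. Thus, on small balls,
\[
\fint_Be\le C\Big(\fint_{2B}e^{1/q}\Big)^q\le C\Big(1+\fint_{2B}|Du|\Big)^q .
\]
So if the first two conditions in \eqref{crit} hold for $r_k$, then all three hold for $r_k/2$.
\end{proof}

\section{The singular set}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Under \eqref{F6}, the constants in Proposition~\ref{key} do not depend on $Q$. Let $s=(1+p_1)/2$, so that $1<s<\min\{p,2\}$. Set
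\[
\mathcal E_w(x,r)=\inf_{Q}\Big(\fint_{B_r(x)}|Dw-Q|^s\Big)^{1/s},\qquad\Lambda(x,r)=\Big(\fint_{B_{2r}(x)}e\Big)^{1/p}.
\]
Fix $\eta\in C_c^\infty(\Omega')$ with $0\le\eta\le1$, and put $w=\eta u$. Below, $r$ is small, and $C'$ may depend on $u$, $\Omega'$ and $\eta$.

\emph{Step 1: a pointwise estimate.} Let $B_{2r}(x)\subset\Omega'$, and let $\ell$ realize $\mathcal D_u(x,r)$. Comparing $\ell$ with the constant $(u)_{x,r}$ and using Poincar\'e's inequality, we find $|D\ell|\le A\Lambda(x,r)$ with $A=A(n,N)\ge1$. If $A\Lambda\le r^{-\kappa}$, then $(B_r(x),D\ell)$ is admissible and \eqref{K2} applies. Otherwise
\[
\mathcal E_u(x,r/2)\le C\Lambda\le C\Lambda(Ar^\kappa\Lambda)^{p/s-1}.
\]
In either case, with $\gamma_1=\min\{\gamma,\kappa(p/s-1)\}$,
\begin{equation}\label{point}
\mathcal E_u(x,r/2)\le C\mathcal D_u(x,r)+Cr^{\gamma_1}\big(1+\Lambda(x,r)^{p/s}\big).
\end{equation}

\emph{Step 2: localization.} On $B_r(x)$ consider
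\[
h(z)=w(z)-\eta(x)u(z)-\langle D\eta(x),z-x\rangle(u)_{x,r}.
\]
Poincar\'e's inequality gives $(\fint_{B_r(x)}|Dh|^s)^{1/s}\le C'rG$, where $G=1+\Lambda(x,r)^{p/s}+|(u)_{x,r}|$. Hence
\[
\mathcal E_w(x,r/2)\le\eta(x)\mathcal E_u(x,r/2)+C'rG,\qquad\eta(x)\mathcal D_u(x,r)\le\mathcal D_w(x,r)+C'rG .
\]
Only points $x$ within distance $r$ of the support of $\eta$ contribute to $\mathcal E_w(\cdot,r/2)$. By Fubini's theorem, the $L^s$ norm of $G$ over these points is at most $C'$. Put $\mathsf E(r)=\|\mathcal E_w(\cdot,r)\|_{L^s(\R^n)}$ and $\mathsf D(r)=\|\mathcal D_w(\cdot,r)\|_{L^s(\R^n)}$. Then \eqref{point} gives
\begin{equation}\label{ED}
\mathsf E(r/2)\le C\mathsf D(r)+C'r^{\gamma_1}.
\end{equation}

\emph{Step 3: decay.} Let $w_r$ be the mollification of $w$ at scale $r$. For every $z$,
\[
\fint_{B_r(z)}|Dw-Dw_r|^s+r^s|D^2w_r|^s\le C\mathcal E_w(z,2r)^s .
\]
Integrating in $z$, we get $\|Dw-Dw_r\|_{L^s}+r\|D^2w_r\|_{L^s}\le C\mathsf E(2r)$. Apply Lemma~\ref{dor} to $w-w_r$, and use $\|\mathcal D_{w_r}(\cdot,t)\|_{L^s}\le Ct\|D^2w_r\|_{L^s}$. This yields
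\[
\int_0^r\mathsf D(t)^2\,\frac{dt}t\le C\mathsf E(2r)^2 .
\]
Let $I(r)=\int_0^r\mathsf E(t)^2\,dt/t$. By \eqref{ED}, $I(r/2)\le C\mathsf E(2r)^2+C'r^{2\gamma_1}$; in particular $I$ is finite. Since $\mathsf E(2r)\le C\mathsf E(t)$ for $2r\le t\le4r$, it follows that
\[
I(r/2)\le C\big(I(4r)-I(r/2)\big)+C'r^{2\gamma_1}.
\]
Filling the hole and iterating, we find $\theta_1\in(0,\gamma_1)$, depending only on the data, such that $I(r)\le C'r^{2\theta_1}$. Hence
\begin{equation}\label{Edecay}
\mathsf E(r)\le C'r^{\theta_1}.
\end{equation}
Since $\|Dw(\cdot+\xi)-Dw\|_{L^s}\le C\mathsf E(2|\xi|)$, we have $Dw\in W^{\theta,s}(\R^n)$ for $\theta=\theta_1/2$.

\emph{Step 4: dimension.} Let $S_k=\{x:\mathcal E_w(x,2^{-k})>2^{-k\theta}\}$. If $x\in S_k$, then $\mathcal E_w(\cdot,2^{1-k})\ge c2^{-k\theta}$ on $B_{2^{-k}}(x)$. By \eqref{Edecay}, a $2^{1-k}$-separated subset of $S_k$ has at most $C'2^{k(n-\theta s)}$ points. Therefore $\limsup_kS_k$ has Hausdorff dimension at most $n-\theta s$. Outside this set, $\sum_k\mathcal E_w(x,2^{-k})<\infty$. So at such points in the interior of $\{\eta=1\}$, the first two conditions in \eqref{crit} hold with $r_k=2^{-k}$.

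Since $e\in L^1_\loc$, the standard density theorem shows that $r^{\kappa-n}\int_{B_r(x)}e\to0$ for $\mathcal H^{n-\kappa}$-a.e.\ $x$. This is the third condition in \eqref{crit}. Exhausting $\Omega$, we obtain the theorem with $\varepsilon=\min\{\theta s,\kappa\}$.
\end{proof}

\section{Sharpness of the gap bound}

In this section $n,N\ge2$ and $q/p>1+\alpha/n$. Constants $c,C$ depend only on $n,N,p,q$. Constants $C'$ may also depend on the parameters $\delta$ and $\Theta$ introduced below.

\subsection{A quasiconvex function that changes sign}
The construction subtracts a bump from a convex function that is nearly flat in a direction of rank two. This idea is related to \cite{Sv91,IK05}. Let
\[
R=(e_1\otimes e_1+e_2\otimes e_2)/\sqrt2,\qquad SP=P-\langle P,R\rangle R,\qquad\Phi_m(t)=(m+t)^{q-2}t^2 .
\]

\begin{lem}\label{korn}
{\rm(a)} Let $B'\subset B$ be balls with $|B'|\ge2^{-n}|B|$. If $v\in W^{1,q}(B,\R^N)$ and $\bar\tau=\fint_{B'}\langle Dv,R\rangle$, then
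\[
\int_B|Dv-\bar\tau R|^q\le C\int_B|SDv|^q .
\]
{\rm(b)} For all $m\ge0$ and $\zeta\in C_c^\infty(\R^n,\R^N)$, we have $\int\Phi_m(|D\zeta|)\le C\int\Phi_m(|SD\zeta|)$.
\end{lem}

\begin{proof}
Write $Dv=\tau R+Y$ with $Y=SDv$. Given $k$, choose $i\in\{1,2\}\setminus\{k\}$. The identity $D_kD_iv^i=D_iD_kv^i$ reads, with no summation,
\[
D_k\tau=\sqrt2\,(D_iY^i_k-D_kY^i_i).
\]
Thus (a) follows from Ne\v cas' inequality $\|\tau-\fint_B\tau\|_{L^q(B)}\le C\|D\tau\|_{W^{-1,q}(B)}$; see \cite{Ne66}.

For $v=\zeta$, the same identity expresses $\tau$ through second order Riesz transforms of $Y$. These are bounded on $L^2$ and on $L^q$. If $q\ge2$, then $\Phi_m(t)\sim m^{q-2}t^2+t^q$, and (b) follows. If $q<2$ and $m>0$, then $\Phi_m(t)\sim\min\{m^{q-2}t^2,t^q\}$. In this case we apply the $L^2$ bound to $Y\chi_{\{|Y|\le m\}}$ and the $L^q$ bound to $Y\chi_{\{|Y|>m\}}$. The case $m=0$ is the $L^q$ bound.
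\end{proof}

Fix $\xi\in C_c^\infty((1/2,3))$ with $0\le\xi\le1$ and $\xi=1$ on $[1,2]$. For $0<\delta<1$, define
\begin{gather*}
w_0=\frac{2^{n+1}}{1-2^{p-q}},\qquad W(P)=w_0\,\xi(|P|)|P|^q,\\
\|P\|^2=|SP|^2+\delta^2|P|^2,\qquad G(P)=\|P\|^q-\delta^qW(P).
\end{gather*}

\begin{lem}\label{Gqc}
If $\delta$ is small in terms of $n,N,p,q$, then $G$ is quasiconvex.
\end{lem}

\begin{proof}
Fix $Q$ and put $m=\|Q\|$, so that $\delta|Q|\le m\le2|Q|$. The norm $\|\cdot\|$ comes from an inner product. Hence the first order Taylor remainder of $\|\cdot\|^q$ at $Q$, with increment $Z$, is at least $c\Phi_m(\|Z\|)\ge c\Phi_m(|SZ|)$.

We have $|\partial^kW(P)|\le C|P|^{q-k}$ for $k=1,2$. As in the proof of \eqref{dg}, the corresponding remainder of $W$ is therefore at most
\[
C\Phi_{|Q|}(|Z|)\le C\delta^{-\max\{q-2,0\}}\Phi_m(|Z|).
\]
By Lemma~\ref{korn}(b), for every test map $\zeta$,
\[
\int G(Q+D\zeta)-G(Q)\ge\big(c-C\delta^{\min\{q,2\}}\big)\int\Phi_m(|D\zeta|).
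\]
The right side is nonnegative for small $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}\

\emph{Step 1: the coefficient.} Choose a compact nowhere dense set $K\subset\Omega$ with $|\Omega\setminus K|<\epsilon$. Choose inductively balls $B_j=B_{r_j}(x_j)$ such that the closures of the $2B_j$ are pairwise disjoint subsets of $\Omega\setminus K$, and every neighbourhood of every point of $K$ contains infinitely many of the $2B_j$. The radii can be taken as small as we wish. Since $n>\alpha p/(q-p)$, we may arrange that
\begin{equation}\label{sum}
\sum_jr_j^{\,n-\alpha p/(q-p)}<\infty .
\end{equation}
Put $a_j=r_j^\alpha$ and
\[
a(x)=\sup_j\,a_j\min\big\{1,\,2(1-|x-x_j|/r_j)_+\big\}.
\]
Then $0\le a\le1$ and $[a]_{C^{0,\alpha}}\le2$. Moreover $a=a_j$ on $B_j/2$, and $a=0$ outside $\bigcup_jB_j$. For $0<t<a_j$, the set $B_j^t=B_j\cap\{a>t\}$ is a ball containing $B_j/2$.

\emph{Step 2: the integrand.} Let $\lambda(t)=t^{-1/(q-p)}$ and $G_t(P)=\lambda(t)^qG(P/\lambda(t))$. For $\Theta\ge1$, to be chosen in Step 5, define
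\[
f(x,P)=H(x,|P|)+\Theta\int_0^{a(x)}G_t(P)\,dt .
\]
We have $|\partial^kG_t(P)|\le C'|P|^{q-k}$ for $0\le k\le3$, uniformly in $t$. Hence
\begin{gather*}
|\partial^kf(x,P)|\le C'H(x,|P|)|P|^{-k}\quad(0\le k\le3),\\
|f(x,P)-f(y,P)|\le C'|a(x)-a(y)||P|^q,\qquad|f(x,P)-H(x,|P|)|\le C'|P|^q .
\end{gather*}
Since $q>p$, these bounds give \eqref{F1} and \eqref{F3}--\eqref{F6}. They also give the global H\"older condition (C6) of \cite{JO26} on $\partial^2f$. Condition \eqref{F2} holds because it holds for $H(x,|\cdot|)$ and each $G_t$ is quasiconvex.

\emph{Step 3: coercivity in the mean.} Let $v$ have finite energy, and put $\tau_j=\fint_{B_j/2}\langle Dv,R\rangle$. By Fubini's theorem,
\begin{equation}\label{layer}
\F(v;B_j)=\int_{B_j}H(x,|Dv|)\,dx+\Theta\int_0^{a_j}\int_{B_j^t}G_t(Dv)\,dx\,dt .
\end{equation}
For every $\lambda>0$,
\[
\lambda^qW(P/\lambda)\le w_0\min\{|P|,3\lambda\}^q\le C|P-\tau_jR|^q+C\min\{|\tau_j|,\lambda\}^q .
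\]
Also $\|P\|\ge|SP|$ and $v\in W^{1,q}(B_j^t,\R^N)$. We now fix $\delta$ so small that Lemma~\ref{Gqc} applies and that Lemma~\ref{korn}(a) absorbs the first term on the right. This gives
\begin{equation}\label{lower}
\int_{B_j^t}G_t(Dv)\ge-C|B_j|\min\{|\tau_j|,\lambda(t)\}^q .
\end{equation}
A direct computation shows that $\int_0^\infty\min\{|\tau_j|,\lambda(t)\}^q\,dt=\frac qp|\tau_j|^p$. By Young's and Jensen's inequalities, the last term in \eqref{layer} is therefore at least
\begin{align*}
-C'|B_j||\tau_j|^p&\ge-\tfrac12|B_j/2|\,a_j|\tau_j|^q-C'|B_j|a_j^{-p/(q-p)}\\
&\ge-\frac12\int_{B_j}a|Dv|^q-C'r_j^{\,n-\alpha p/(q-p)}.
\end{align*}
Thus
\begin{equation}\label{coer}
\F(v;B_j)\ge\frac12\int_{B_j}H(x,|Dv|)-C'r_j^{\,n-\alpha p/(q-p)}.
\end{equation}
Outside $\bigcup_jB_j$ we have $f=|P|^p$. So \eqref{sum} gives the inequality in (i).

\emph{Step 4: existence.} Let $v_k$ be a minimizing sequence in a Dirichlet class. By Step 3, $\int_\Omega H(x,|Dv_k|)$ is bounded. Along a subsequence, $v_k\rightharpoonup v$ in $W^{1,p}(\Omega)$, and hence in $W^{1,q}(B_j^t)$ for all $j$ and $t$. By convexity, the integral of $H(x,|D\cdot|)$ over any measurable set is lower semicontinuous along this sequence. In particular $v$ belongs to the class.

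Each $G_t$ is quasiconvex, bounded below and of $q$-growth. Hence, by \cite{AF84},
\[
\int_{B_j^t}G_t(Dv)\le\liminf_k\int_{B_j^t}G_t(Dv_k).
\]
For fixed $j$, the numbers $\tau_j$ associated with the $v_k$ are bounded. So \eqref{lower} allows us to apply Fatou's lemma in $t$ to \eqref{layer}, and $\F(v;B_j)\le\liminf_k\F(v_k;B_j)$. By \eqref{coer} and \eqref{sum}, Fatou's lemma also applies to the sum over $j$. Adding the integral over the complement of the balls, we get $\F(v;\Omega)\le\liminf_k\F(v_k;\Omega)$. This completes the proof of (i).

\emph{Step 5: test maps of negative energy.} Put $\lambda_j=2\lambda(a_j)$. Then $\lambda_j\to\infty$ and $a_j\lambda_j^q=2^{q-p}\lambda_j^p$. Take $\eta_j\in C_c^\infty(2B_j)$ with $0\le\eta_j\le1$, $\eta_j=1$ on $B_j$ and $|D\eta_j|\le2/r_j$, and set
\[
\zeta_j(x)=\lambda_j\eta_j(x)R(x-x_j).
\]
Then $|D\zeta_j|\le5\lambda_j$, and $D\zeta_j=\lambda_jR$ on $B_j$. We have $G_t(\lambda_jR)\le\delta^q\lambda_j^q$ for all $t$. If $2^{p-q}a_j\le t\le a_j$, then $1\le\lambda_j/\lambda(t)\le2$, and so $G_t(\lambda_jR)=(1-w_0)\delta^q\lambda_j^q$. Since $|B_j^t|\ge2^{-n}|B_j|$,
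\[
\int_0^{a_j}|B_j^t|\,G_t(\lambda_jR)\,dt\le\delta^q\lambda_j^qa_j|B_j|\big(1-2^{-n}(1-2^{p-q})w_0\big)=-2^{q-p}\delta^q\lambda_j^p|B_j| .
\]
As $a=0$ on $2B_j\setminus B_j$, it follows that
\[
\F(\zeta_j;2B_j)\le\big(2^n5^p+2^{q-p}-2^{q-p}\Theta\delta^q\big)\lambda_j^p|B_j|\le-\lambda_j^p|B_j|,
\]
once $\Theta$ is fixed large enough. This choice does not depend on $j$.

\emph{Step 6: proof of {\rm(ii)}.} Suppose that a local minimizer $u$ satisfies $|Du|\le M$ a.e.\ near a point of $K$. Then this bound holds on $2B_j$ for infinitely many $j$, and we may assume that $\lambda_j\ge M$. On $2B_j$ we have $|\partial f(x,P)|\le C'\lambda_j^{p-1}$ for $|P|\le6\lambda_j$. Therefore
\[
0\le\F(u+\zeta_j;2B_j)-\F(u;2B_j)\le|B_j|\big(-\lambda_j^p+C'M\lambda_j^{p-1}+C'(M^p+M^q)\big).
\]
The right side is negative for large $j$. This contradiction proves (ii). \qed

\end{document}
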